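\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\let\le\leqslant
\let\ge\geqslant
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}

\title[Linear relations between $q$-logarithms]{Linear relations between $q$-logarithms,\\ and generalized Euler constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$q$-logarithm, Euler's constant, linear independence, determinant, cyclotomic polynomial}
\subjclass[2020]{Primary 11J72; Secondary 11Y60, 33D15}

\begin{document}

\begin{abstract}
The irrationality tests for Euler's constant $\gamma$ due to Sondow and Zudilin involve the values of the $q$-logarithm at an unbounded number of rational points. We bound the number of linear relations between such values. If $q$ is an integer with $|q|>1$, then the values at any $m$ rational points, distinct modulo powers of~$q$, span modulo $\Q$ a space of dimension greater than $(m^2/2)^{1/3}$. In particular, $1$ and four such values satisfy at most one linear relation, and this is best possible. Bounds with exponent $2/3$ are also proved for every algebraic base and for a sequence of generalized Euler constants. The irrationality of $\gamma$ itself is not obtained.
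\end{abstract}

\maketitle

For a complex number $q$ with $|q|>1$, the $q$-logarithm is
\begin{equation}\label{def}
\ln_q(1+z)=\sum_{\nu=1}^\infty\frac{(-1)^{\nu-1}z^\nu}{q^\nu-1}
=\sum_{\nu=1}^\infty\frac z{q^\nu+z}.
\end{equation}
The first series converges for $|z|<|q|$, and the second continues it to all $z\ne-q,-q^2,\dots$.

Sondow and Zudilin \cite{SZ} constructed small linear forms in $1$, $\log2$, Euler's constant $\gamma$ and the numbers $\ln_2(1+k/2^r)$, $0<k<2^r$, and derived irrationality tests for $\gamma$ from them. In other bases they met companions $\gamma_{j,q}$ of $\gamma$, which they called generalized Euler constants. Their work raises a basic question: how many of the $q$-logarithms in such a form are linearly independent?

For an integer $q$, a single value of \eqref{def} at a nonzero rational point is irrational. This is due to B\'ezivin \cite{Bez} and Borwein \cite{Bor}, after the case $z=-1$ was settled by Erd\H os \cite{Erd}. The results on several values that we know of concern special points. Tachiya \cite{Tac} proved the linear independence of $1$ and the values at $z=\pm1$. Bundschuh and V\"a\"an\"anen \cite{BV} ask the same question with one of the two points arbitrary, and answer it in some cases. Luca and Tachiya \cite{LT} treat combinations of values at roots of unity by the method of Erd\H os. The general two-point series is among the problems proposed by Zudilin in \cite{Zud}.

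Here we allow any number of arbitrary points. Call $z_1,\dots,z_m$ \emph{admissible} if they are nonzero, none is a pole of \eqref{def}, and $z_i/z_j\notin q^{\Z}$ for $i\ne j$. The last condition only excludes the trivial relation $\ln_q(1+z)-\ln_q(1+z/q)=z/(q+z)$. Our main result (Theorem~\ref{T1}) says that
\[
\dim_\Q\bigl(\Q+\Q\ln_q(1+z_1)+\dots+\Q\ln_q(1+z_m)\bigr)>1+\Bigl(\frac{m^2}2\Bigr)^{1/3}
\]
for every integer $q$ with $|q|>1$, every $m\ge1$ and all admissible rational points. No condition is placed on the size or the height of the points. For $m=4$ the dimension is thus at least $4$, and it can equal~$4$.

For comparison, lower bounds of roughly square-root order are known for the spans of $q$-zeta values \cite{KRZ}, odd zeta values \cite{Fis} and Hurwitz zeta values \cite{Li}. In those families the parameters run through an arithmetic progression, whereas our points are unrelated to one another.

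The proof rests on one determinant, and several of its ingredients have precedents. Determinants are applied to $q$-series in \cite{KRVZ} and \cite{Zud}, and the extraction of cyclotomic factors from them comes from \cite{KRVZ}. The paper \cite{FLSZ}, following Fauzan's work on $\zeta(5)$, combines determinants with the elimination of irrational terms by linear algebra. Taking partial fraction coefficients as the unknowns is an idea used in \cite{Fis}. Our zero estimate is of Shidlovskii's type; see \cite{Ber} for general results of this kind.

\section*{Contents}
{\small
\noindent
1. Linear forms in $q$-logarithms\\
2. A zero estimate\\
3. The size of the determinant\\
4. The determinant as a function of the base\\
5. Independence of $q$-logarithms in an integer base\\
6. Algebraic bases\\
7. Generalized Euler constants\\
8. Concluding remarks\par}

\section{Linear forms in $q$-logarithms}

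Let $K\subset\C$ be a number field, let $q\in K$ with $|q|>1$, and let $z_1,\dots,z_m\in K$ be admissible. Put
\[
x=\frac1q,\qquad \rho(y)=\frac y{1-y}.
\]
Choose an integer $r\ge0$ so large that the numbers $\alpha_i=-z_ix^r$ satisfy $|\alpha_i|<1$. Then
\[
\xi_i=\sum_{\nu=1}^\infty\rho(\alpha_ix^\nu)
\]
differs from $-\ln_q(1+z_i)$ by an element of $K$. Let $1,\eta_1,\dots,\eta_d$ be a basis of the $K$-span of $1,\xi_1,\dots,\xi_m$, and write
\[
n=d+1,\qquad \xi_i=v_{i0}+\sum_{\sigma=1}^dv_{i\sigma}\eta_\sigma,\qquad v_{i\sigma}\in K.
\]

For a nonempty set $S\subset\{1,\dots,m\}$, let $n_S$ be the dimension of the $K$-span of $1$ and the $\xi_i$ with $i\in S$. We call the family of points \emph{balanced} if
\begin{equation}\label{bal}
\frac{|S|}{n_S}\le\frac mn\qquad\text{for all nonempty }S.
\end{equation}
The theorems will be reduced to this case by passing to a subfamily.

For $|y|<1$ and an integer $j\ge0$, define
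\begin{equation}\label{I}
I_j(y)=\sum_{\nu=0}^\infty x^{j\nu}\rho(yx^\nu)=\sum_{p=1}^\infty\frac{y^p}{1-x^{p+j}}.
\end{equation}

\begin{lemma}\label{L1}
If $y=\alpha_ix^k$ with $k\ge1$, then
\[
I_j(y)=b_j(i,k)+\sum_{\sigma=1}^d\eta_\sigma v_{i\sigma}y^{-j},
\]
where
\begin{equation}\label{b}
b_j(i,k)=y^{-j}\biggl(v_{i0}-s_{ik}-\sum_{p=1}^j\frac{y^p}{1-x^p}\biggr),
\qquad s_{ik}=\sum_{\nu=1}^{k-1}\rho(\alpha_ix^\nu).
\end{equation}
\end{lemma}

\begin{proof}
The first series in \eqref{I} gives $I_0(y)=\xi_i-s_{ik}$. The second gives
$y^jI_j(y)=I_0(y)-\sum_{p=1}^jy^p/(1-x^p)$.
\end{proof}

Suppose that $n\le m$. Fix a rational number $u$ with $0\le u\le m-n$, and put
\[
\theta=\frac{n+u}m\le1,\qquad c=m(m+3)+1.
\]
Let $J$ tend to infinity through the positive integers for which $U=uJ$ and $N=\theta J$ are integers. Thus
\begin{equation}\label{count}
mN=nJ+U.
\end{equation}
Until the end of the proof of Lemma~\ref{L8}, implied constants may depend on all the data except $J$.

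We define a matrix $\cM$ over $K$. Its columns are indexed by the pairs $(i,k)$ with $1\le i\le m$ and $1\le k\le N$. With $y=\alpha_ix^k$, its rows are
\begin{alignat*}{3}
&\text{(a)}\qquad&&v_{i\sigma}y^{-j},\qquad&&1\le\sigma\le d,\quad 0\le j<J,\\
&\text{(b)}&&b_j(i,k),&&0\le j<J,\\
&\text{(c)}&&y^p,&&1\le p\le U+c.
\end{alignat*}
By \eqref{count}, there are $c$ more rows than columns. Let $\cM'$ be the matrix in which the rows (b) are replaced by
\[
\text{(b$'$)}\qquad I_j(y),\qquad 0\le j<J.
\]
By Lemma~\ref{L1}, it is obtained from $\cM$ by elementary row operations.

\section{A zero estimate}

\begin{lemma}\label{L2}
Let $(w_{ik})$ be a nonzero complex vector in the kernel of $\cM'$, and let $S$ be the set of those $i$ for which some $w_{ik}$ is nonzero. Then
\[
n_SJ+U<|S|N.
\]
\end{lemma}

\begin{proof}
Put $s=|S|$ and
\[
W_i(T)=\sum_{k=1}^Nw_{ik}T^k,\qquad
\mu_p=\sum_{i\in S}\alpha_i^pW_i(x^p),\qquad
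g(Y)=\sum_{i,k}w_{ik}\,\rho(\alpha_ix^kY).
\]
The numbers $\alpha_ix^k$ are distinct, so $g$ is a nonzero rational function. Hence
\[
F(T)=\sum_{\nu=0}^\infty g(x^\nu)T^{-\nu}=\sum_{p=1}^\infty\frac{\mu_pT}{T-x^p}
\]
is not identically zero. The second series continues $F$ meromorphically to $\C\setminus\{0\}$. The three kinds of rows of $\cM'$ give
\begin{equation}\label{ker}
\sum_{i\in S}v_{i\sigma}\alpha_i^{-j}W_i(q^j)=0,\qquad F(q^j)=0,\qquad \mu_p=0
\end{equation}
for $1\le\sigma\le d$, $0\le j<J$ and $1\le p\le U+c$.

Let $\Omega(T)$ be the determinant of order $s+1$ whose rows, for $h=0,1,\dots,s$, are
\[
\Bigl(F(q^hT),\ \bigl(\alpha_i^{-h}W_i(q^hT)\bigr)_{i\in S}\Bigr).
\]
Consider its expansion at infinity. If $F$ begins with a term in $T^{-\nu_0}$, then the leading terms of the columns form, up to nonzero factors, the Vandermonde matrix of the numbers $q^{-\nu_0}$ and $q^{\deg W_i}/\alpha_i$. The first of these has modulus at most $1$. The others have modulus greater than $1$, and are distinct by admissibility. Therefore $\Omega\ne0$, and $\Omega(T)=O(|T|^{sN})$ as $T\to\infty$.

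Next we show that $\Omega$ is rational. Let
\[
f_i(T)=\sum_{\nu=1}^\infty\rho(\alpha_ix^\nu)T^{-\nu}=\sum_{p=1}^\infty\frac{\alpha_i^px^p}{T-x^p}.
\]
The first series shows that $F-\sum_iW_if_i$ is a polynomial, and the second that
\[
\alpha_i^hf_i(q^hT)=f_i(T)-\sum_{p=1}^h\frac{\alpha_i^px^p}{T-x^p}.
\]
For each $i\in S$, subtract $f_i(T)$ times the column indexed by $i$ from the first column of $\Omega$. The first column then consists of rational functions with the common denominator $\Pi(T)=\prod_{p=1}^s(T-x^p)$. Thus $\Pi\Omega$ is a nonzero polynomial of degree at most $sN+s$.

We count its zeros. At $T=q^j$, where $0\le j<J-s$, all entries of the original matrix are holomorphic. By \eqref{ker}, its first column vanishes there, and the other columns satisfy the relations with coefficients $(v_{i\sigma}\alpha_i^{-j})_{i\in S}$, $1\le\sigma\le d$. These relations have rank $n_S-1$. So the matrix has corank at least $n_S$, and $\Omega$ has a zero of order at least $n_S$.

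At $T=x^p$, where $s<p\le U+c$, we have $\mu_{p-h}=0$ for $0\le h\le s$. This makes the first column holomorphic. It also says that the other columns satisfy the relation with coefficients $(\alpha_i^p)_{i\in S}$. So $\Omega(x^p)=0$.

Altogether,
\[
n_S(J-s)+(U+c-s)\le sN+s.
\]
The lemma follows because $s(n_S+2)\le m(m+3)<c$.
\end{proof}

\begin{lemma}\label{L3}
If the family is balanced, then $\cM$ has a nonzero minor of order $mN$.
\end{lemma}

\begin{proof}
By \eqref{bal} and \eqref{count}, every nonempty $S$ satisfies
\[
|S|N\le\frac{n_S}n(nJ+U)\le n_SJ+U.
\]
By Lemma~\ref{L2}, the kernel of $\cM'$, which is also that of $\cM$, is zero.
\end{proof}

In the next two sections, $\Delta$ denotes any minor of $\cM$ of order $mN$. It omits exactly $c$ rows.

\section{The size of the determinant}

Every estimate of an exponent below comes from the following inequality.

\begin{lemma}\label{L4}
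Let $e_1,\dots,e_L$ and $e_1',\dots,e_L'$ be non-negative integers. Suppose that no value occurs more than $r$ times in the first list, or more than $r'$ times in the second. Then
\begin{equation}\label{low}
\sum_he_he_h'\ge\frac{L^3}{6rr'}-2L^2.
\end{equation}
If also $e_h'\le N$ for all $h$, then
\begin{equation}\label{up}
\sum_he_he_h'\le N\sum_he_h-\frac{L^3}{6rr'}+2L^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $a_+=\max(a,0)$. The $h$-th smallest number in the first list is at least $(h/r-1)_+$, and similarly for the second list. By the rearrangement inequality, the sum is at least
\[
\sum_{h=1}^L\Bigl(\frac hr-1\Bigr)_+\Bigl(\frac{L+1-h}{r'}-1\Bigr)_+
\ge\sum_{h=1}^L\frac{h(L+1-h)}{rr'}-L(L+1).
\]
This gives \eqref{low}. For \eqref{up}, apply \eqref{low} with $N-e_h'$ in place of $e_h'$.
\end{proof}

\begin{lemma}\label{L5}
We have $|\Delta|\le|x|^{AJ^3+O(J^2)}$, where
\begin{equation}\label{A}
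A=\frac u2+\frac13+\frac{(1+u)^3}{6m}-\frac{d\theta}2+\frac{d^2}{6m}.
\end{equation}
\end{lemma}

\begin{proof}
Use Lemma~\ref{L1} to express each row (b) of $\Delta$ through a row (b$'$) and rows (a), and expand by multilinearity. Only those rows (a) that are omitted from $\Delta$ can contribute. Hence $\Delta$ is a combination, with bounded coefficients, of at most $2^c$ maximal minors of $\cM'$. It suffices to estimate one of these.

Write each of its rows (b$'$) as $\sum_{\nu\ge0}x^{j\nu}\bigl(\rho(yx^\nu)\bigr)$ and expand. A term vanishes unless the indices $\nu$ chosen in the different rows are distinct. Next write $\rho(yx^\nu)=\sum_{p\ge1}x^{\nu p}y^p$ and expand again. Now a term vanishes unless the indices $p$ are distinct from one another and from those of the rows (c) in the minor. Finally, expand the remaining determinant over permutations, so that each row is assigned a column $(i,k)$. Each value of $k$ is used $m$ times.

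In each resulting term, the factors $v_{i\sigma}$ and the powers of the $\alpha_i$ contribute at most $e^{O(J^2)}$. The exponent of $x$ is
\begin{equation}\label{exp}
\sum_{(\mathrm b')}j\nu+\sum_{(\mathrm b')}\nu(p-1)+\sum_{(\mathrm b'),(\mathrm c)}p(k-1)-\sum_{(\mathrm a)}jk
+\sum_{(\mathrm b')}\nu+\sum_{(\mathrm b'),(\mathrm c)}p,
\end{equation}
where each sum runs over the indicated rows of the minor.

We estimate the first four sums, with errors $O(J^2)$. By \eqref{low}, the first is at least $J^3/6$ and the third is at least $(U+J)^3/(6m)$. In the second, all but at most $c$ of the indices $p$ exceed $U$. For these, write $\nu(p-1)=U\nu+\nu(p-1-U)$. Since the $\nu$ are distinct, the second sum is at least $UJ^2/2+J^3/6$. The fourth sum is empty if $d=0$. Otherwise \eqref{up}, with $r=d$ and $r'=m$, bounds it above by $dJ^2N/2-d^2J^3/(6m)$.

Thus \eqref{exp} is at least $AJ^3-O(J^2)+\sum_{(\mathrm b')}(\nu+p)$. Summation over all the $\nu$, all the $p$ and all permutations costs a factor of at most $(1-|x|)^{-2J}(mN)!=e^{O(J\log J)}$.
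\end{proof}

\section{The determinant as a function of the base}

Replace $x$ by a variable $t$ in the entries of $\cM$, keeping the $\alpha_i$ and $v_{i\sigma}$ fixed. Then $y=\alpha_it^k$, and the minor becomes a function $\Delta(t)\in K(t)$ with $\Delta(x)=\Delta$. The degree of a rational function, or of a Laurent series in $1/t$, means its order of growth at infinity.

\begin{lemma}\label{L6}
We have
\[
\ord_{t=0}\Delta(t)\ge-BJ^3+O(J^2),\qquad \deg\Delta(t)\le DJ^3+O(J^2),
\]
where
\begin{equation}\label{BD}
B=\frac{n\theta}2-\frac{n^2}{6m},\qquad
D=\frac{u^2\theta}2-\frac{u^3}{6m}-\frac{n^2}{6(m+1)}.
\end{equation}
\end{lemma}

\begin{proof}
At $t=0$, an entry in a row (a) or (b) has order at least $-jk$, and an entry in a row (c) has positive order. The minor has $nJ+O(1)$ rows (a) and (b), and each $j$ occurs in at most $n$ of them. The first bound follows from \eqref{up} with $r=n$ and $r'=m$.

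For the second bound we work in $K((1/t))$. There the series
\[
b_j^*(i,k)=-\sum_{\nu=1}^\infty t^{-j\nu}\rho(\alpha_it^{k-\nu})
\]
converges, and each $\rho(\alpha_it^{k-\nu})$ has degree at most $0$; recall that $\alpha_i\ne1$. From \eqref{b} we get
\[
b_j(i,k)-t^jb_j(i,k+1)=y^{-j}\biggl(\rho(y)-\sum_{p=1}^jy^p\biggr)=\rho(y),
\]
and $b_j^*$ satisfies the same recurrence. Therefore
\[
b_j(i,k)=\kappa_{ij}t^{-jk}-\sum_{\nu=1}^\infty t^{-j\nu}\rho(\alpha_it^{k-\nu}),
\qquad \kappa_{ij}=t^j\bigl(b_j(i,1)-b_j^*(i,1)\bigr).
\]
The definitions of $b_j$ and $b_j^*$ show that $\deg\kappa_{ij}\le0$.

Substitute this in the rows (b) and expand by multilinearity. Terms in which an index $\nu$ is repeated vanish. Then expand over permutations. In each term, a row (a) or (b) contributes a factor of degree at most $-jh$, where $h$ is either the index $k$ of its column or its index $\nu$. Each value of $h$ occurs at most $m+1$ times. By \eqref{low}, these rows together contribute a degree of at most $-n^2J^3/(6(m+1))+O(J^2)$. By \eqref{up}, the rows (c) contribute
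\[
\sum_{(\mathrm c)}pk\le\frac{U^2N}2-\frac{U^3}{6m}+O(J^2).\qedhere
\]
\end{proof}

We turn to the denominators. Let $\Phi_l$ be the $l$-th cyclotomic polynomial, and put
\begin{gather*}
E(t)=\prod_{i=1}^m\prod_{k=1}^N\prod_{\nu=1}^{k-1}(1-\alpha_it^\nu),\qquad
V(t)=\prod_{k=1}^N\prod_{\nu=1}^{k-1}(1-t^\nu)^m,\\
G(t)=\prod_{l\ge1}\Phi_l(t)^{e_l},\qquad
e_l=\min\bigl\{J,\ (J-l)_++m(N-l)_+\bigr\}.
\end{gather*}
The polynomial $E$ clears the denominators that depend on the points. It has the same degree as $V$, and the next lemma allows us to divide by $V$ at the price of the factor $G$. This cancellation is essential for small $m$.

\begin{lemma}\label{L7}
Regard $t$, the $\alpha_i$ and the $v_{i\sigma}$ as independent variables. Then
\[
P=\frac{EG}V\,\Delta
\]
belongs to the ring $R=\Z[t^{\pm1},\alpha_i^{\pm1},v_{i\sigma}]$. The exponents of the $\alpha_i$ and $v_{i\sigma}$ in $P$ are $O(J^2)$, and the sum of the absolute values of its coefficients is at most $\exp O(J^2\log^2J)$.
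\end{lemma}

\begin{proof}
Multiplying the column $(i,k)$ by $\prod_{\nu<k}(1-\alpha_it^\nu)$ leaves only cyclotomic denominators. The ring $R$ has unique factorization, and each $\Phi_l$ is prime in it. So for the first claim it suffices to prove that
\begin{equation}\label{ordl}
\ord_{\Phi_l}\Delta\ge\ord_{\Phi_l}V-e_l\qquad\text{for all }l\ge1.
\end{equation}

Let $\cO$ be the localization of $R$ at $\Phi_l$, and put $X=t^l$. Group the columns according to $i$ and the residue of $k$ modulo $l$. In one group, $y$ takes values $y_h=y_0X^h$, $h=0,1,\dots$. Replace the $h$-th column of each group by the divided difference of the columns at $y_0,\dots,y_h$. This divides $\Delta$ by the product of all differences $y_h-y_{h'}$, $h'<h$, within the groups. Each difference has order $1$ at $\Phi_l$. Their number is $m$ times the number of pairs $k'<k$ with $l\mid k-k'$, which is $\ord_{\Phi_l}V$. We must therefore show that the new determinant has a pole of order at most $e_l$.

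Call a function on a group \emph{regular} if all its divided differences lie in $\cO$. By the Leibniz rule, the regular functions form an $\cO$-algebra. It contains $y$. It also contains $1/y$ and $1/(1-t^\nu y)$, whose divided differences at $y_0,\dots,y_h$ are
\[
\frac{(-1)^h}{y_0\dotsb y_h}\qquad\text{and}\qquad\frac{t^{\nu h}}{(1-t^\nu y_0)\dotsb(1-t^\nu y_h)}.
\]
Hence the new rows (a) and (c) have entries in $\cO$.

For the rows (b) we use the identity
\begin{equation}\label{dd}
(X^h-1)\,\varphi[y_0,\dots,y_h]=\psi[y_0,\dots,y_{h-1}],
\qquad \psi(y)=\frac{\varphi(Xy)-\varphi(y)}y,\quad h\ge1,
\end{equation}
where brackets denote divided differences. It holds for $\varphi=1,y,\dots,y^h$, hence for every function on $y_0,\dots,y_h$. When $\varphi$ is the sum $s_{ik}$, we have
\[
\psi(y)=\sum_{\nu=0}^{l-1}\frac{t^\nu}{1-t^\nu y},
\]
which is regular. The sums $s_{ik}$ themselves lie in $\cO$, and by \eqref{dd} their divided differences have at most simple poles. By the Leibniz rule, the same is true of $y^{-j}s_{ik}$. The terms $y^{p-j}/(1-t^p)$ in \eqref{b} also give at most simple poles, and only when $j\ge l$.

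Thus every pole in the new matrix is simple and lies in a row (b). It also lies either in one of at most $(J-l)_+$ such rows with $j\ge l$, or in one of the $m(N-l)_+$ columns with $h\ge1$. A term of the determinant therefore contains at most $e_l$ entries with a pole. This proves \eqref{ordl}.

The bound on the exponents of the $\alpha_i$ and $v_{i\sigma}$ is clear for $E\Delta$, and $G/V$ does not involve these variables. The exponents of $t$ in $P$ are $O(J^3)$. To bound the coefficients, take $J\ge2$ and consider the torus
\[
|t|=1-1/J,\qquad |\alpha_i|=|v_{i\sigma}|=1.
\]
On it, all the numbers $|1-t^\nu|$ and $|1-\alpha_it^\nu|$ with $\nu\ge1$ lie between $1/J$ and $2$. Each entry of $\cM$ is at most $e^{O(J)}$, so $|E\Delta/V|\le\exp O(J^2\log J)$. The M\"obius product for $\Phi_l$ gives $|\Phi_l(t)|\le J^{\tau(l)}$, where $\tau$ is the divisor function. Hence $|G|\le\exp O(J^2\log^2J)$. Cauchy's inequalities now bound each coefficient of $P$, with a loss of $|t|^{-O(J^3)}=e^{O(J^2)}$. The number of coefficients is at most a fixed power of $J$.
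\end{proof}

The degree of $\Phi_l$ is Euler's totient, whose sum over $l\le L$ is $3L^2/\pi^2+O(L\log L)$. Partial summation gives $\deg G=CJ^3+o(J^3)$, where
\begin{equation}\label{C}
\begin{split}
C&=\frac6{\pi^2}\int_0^1a\min\bigl\{1,\ 1-a+m(\theta-a)_+\bigr\}\,\mathrm da\\
&=\frac1{\pi^2}\biggl(1+m\theta^3-(m+1)\Bigl(\frac{m\theta}{m+1}\Bigr)^3\biggr)
=\frac1{\pi^2}\biggl(1+\frac{m(2m+1)}{(m+1)^2}\,\theta^3\biggr).
\end{split}
\end{equation}

\section{Independence of $q$-logarithms in an integer base}

Let $\|\cdot\|_w$ be the absolute values of $K$, with the usual normalization for which the product formula holds. Let $w_0$ be the place given by the inclusion $K\subset\C$, so that $\|\cdot\|_{w_0}$ is $|\cdot|$ or $|\cdot|^2$. Put
\[
\lambda=\frac{\log\|q\|_{w_0}}{\sum_w\log\max(1,\|q\|_w)},\qquad 0<\lambda\le1.
\]
We have $\lambda=1$ when $K$ is $\Q$ or an imaginary quadratic field and $q$ is an integer of $K$. The same holds when $q$ is a Pisot or Salem number and $K=\Q(q)$.

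\begin{lemma}\label{L8}
For a balanced family and every real $u$ with $0\le u\le m-n$, the quantities \eqref{A}, \eqref{BD}, \eqref{C} satisfy
\begin{equation}\label{main}
\lambda(A+B)\le B+C+D.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may take $u$ rational. For each $J$ choose $\Delta\ne0$ by Lemma~\ref{L3}. In the Laurent polynomial $P$, give the $\alpha_i$ and $v_{i\sigma}$ their values in $K$. The polynomials $E$, $G$, $V$ do not vanish at $t=0$, and $\deg E=\deg V$. So by Lemma~\ref{L6} there is an integer $b=BJ^3+O(J^2)$ such that $t^bP(t)$ is a polynomial of degree at most $(B+C+D)J^3+o(J^3)$. Put $\beta=x^bP(x)\in K$.

Since $|x|<1$ and $|\alpha_i|<1$, the series $\sum_\nu\bigl|\log|1-x^\nu|\bigr|$ and $\sum_\nu\bigl|\log|1-\alpha_ix^\nu|\bigr|$ converge. In particular, $\log|\Phi_l(x)|$ is bounded in $l$. Hence $E(x)$, $G(x)$, $V(x)$ are nonzero, and the logarithms of their moduli are $O(J^2)$. Thus $\beta\ne0$, and Lemma~\ref{L5} gives
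\[
\log\|\beta\|_{w_0}\le-(A+B)J^3\log\|q\|_{w_0}+O(J^2).
\]
At the other places we estimate the polynomial termwise. By Lemma~\ref{L7},
\[
\sum_{w\ne w_0}\log\|\beta\|_w\le(B+C+D)J^3\sum_w\log\max(1,\|x\|_w)+o(J^3).
\]
By the product formula, the last sum over $w$ is unchanged when $x$ is replaced by $q$. Also by the product formula, the two left-hand sides add up to zero. Dividing by $J^3$ and letting $J\to\infty$, we obtain \eqref{main}.
\end{proof}

\begin{theorem}[Dimension Bound for $q$-Logarithms]\label{T1}
Let $q$ be an integer with $|q|>1$ and let $K=\Q$; more generally, let $K$ and $q$ be such that $\lambda=1$. Let $z_1,\dots,z_m\in K$ be admissible, where $m\ge1$. If
\[
1,\ \ln_q(1+z_1),\ \dots,\ \ln_q(1+z_m)
\]
span a space of dimension $d+1$ over $K$, then
\[
m^2<2d^3.
\]
\end{theorem}

\begin{proof}
Take a counterexample with $m$ minimal. The function $d^{3/2}/(d+1)$ is increasing, so every proper nonempty subset $S$ satisfies
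\[
\frac{|S|}{n_S}<\frac{\sqrt2\,(n_S-1)^{3/2}}{n_S}\le\frac{\sqrt2\,d^{3/2}}n\le\frac mn.
\]
Hence the family is balanced. With $\lambda=1$, inequality \eqref{main} reads $A-D\le C$. Multiplying by $6m$ and using $m\theta=n+u$, we get
\begin{equation}\label{poly}
2m+2-d-d^2-\frac{n^2}{m+1}+3(m+1-d)u-3du^2-u^3\le6mC
\end{equation}
for $0\le u\le m-n$.

If $d=0$, $1$ or $2$, minimality forces $m=1$, $2$ or $4$, respectively. Each case contradicts \eqref{poly}:
\[
\begin{array}{cccc|cc}
d&m&u&\theta&\text{left side}&\text{right side}\\ \hline
0&1&0&1&7/2&21/(2\pi^2)<1.07\\
1&2&0&1&8/3>2.66&76/(3\pi^2)<2.57\\
2&4&1/2&7/8&203/40>5.07&18861/(400\pi^2)<4.78
\end{array}
\]

If $d\ge3$, put $a=\sqrt{d/2}>1.2$, so that $d=2a^2$ and $m\ge4a^3$. Take $u=a-\frac12$. Then
\[
\theta\le\frac1{2a}+\frac1{4a^2}+\frac1{8a^3}<\frac23,
\]
so this $u$ is allowed. It also follows that $n^2/(m+1)<2n/3$, and by \eqref{C} that
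\[
6mC<\frac6{\pi^2}\Bigl(1+\frac{16}{27}\Bigr)m<m.
\]
Therefore the left side of \eqref{poly} minus the right side is greater than
\begin{multline*}
4a^3(1+3u)+2-d-d^2-\frac{2n}3-3(d-1)u-3du^2-u^3\\
=a\Bigl(2a^3-3a^2-\frac a3+\frac94\Bigr)-\frac1{24}.
\end{multline*}
The cubic in parentheses is increasing for $a\ge1.2$, and its value at $1.2$ is $0.986$. So the difference is positive, which again contradicts \eqref{poly}.
\end{proof}

The case $m=1$ is the theorem of B\'ezivin and Borwein. The case $m=2$ gives the linear independence of $1$ and any two values at admissible points. For $m=4$ we obtain $d\ge3$, which can be stated as follows.

\begin{theorem}[Four $q$-Logarithms]\label{T2}
Let $q$ be an integer with $|q|>1$, and let $z_1,\dots,z_4$ be admissible rational numbers. Then, up to a scalar factor, there is at most one nontrivial linear relation over $\Q$ between $1$ and the four numbers $\ln_q(1+z_i)$.
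\end{theorem}

Thus, given an admissible pair $z_1,z_2$, there is at most one further class $z\in\Q^\times/q^\Z$ for which $\ln_q(1+z)$ lies in $\Q+\Q\ln_q(1+z_1)+\Q\ln_q(1+z_2)$.

\begin{example}
One relation can occur. Let $q=Q^2$ with an integer $Q\ge2$. By \eqref{def},
\[
\ln_q(1+z)+\ln_q(1+Qz)=\sum_{\nu=1}^\infty\frac z{Q^\nu+z}.
\]
Adding the same formula for $-z$ gives
\begin{equation}\label{dup}
\ln_q(1+z)+\ln_q(1-z)+\ln_q(1+Qz)+\ln_q(1-Qz)=2\ln_q(1-z^2).
\end{equation}
At $z=1$ this becomes
\[
\ln_q(2)+\ln_q(1+Q)+\ln_q(1-Q)=\ln_q(0),
\]
a relation between the values at the admissible points $\pm1,\pm Q$. Hence Theorem~\ref{T2} is best possible. It also shows that these four values and $1$ satisfy no other relation.
\end{example}

\section{Algebraic bases}

We now drop the assumption $\lambda=1$. For example, if $K=\Q$ and $q=a/b$ is in lowest terms, then $\lambda=1-\log|b|/\log|a|$, which may be arbitrarily small.

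\begin{theorem}\label{T3}
Let $K\subset\C$ be a number field, let $q\in K$ with $|q|>1$, and let $z_1,\dots,z_m\in K$ be admissible. Then the dimension $n$ of the $K$-span of $1$ and the numbers $\ln_q(1+z_i)$ satisfies
\begin{equation}\label{gen}
m\le\frac{10}{\lambda^3}\,n^{3/2}\qquad\text{and}\qquad
m\le\frac2{\sqrt3\,\lambda}\,n^{3/2}+O(n),
\end{equation}
where the implied constant depends only on $\lambda$. In particular,
\[
n\ge\Bigl(\bigl(\tfrac34\lambda^2\bigr)^{1/3}-o(1)\Bigr)m^{2/3}\qquad\text{as }m\to\infty,
\]
uniformly in the points.
\end{theorem}

\begin{proof}
A subfamily $S$ for which $|S|/n_S$ is maximal is balanced, and it satisfies $m/n\le|S|/n_S$ and $n_S\le n$. Each inequality in \eqref{gen} bounds $m/n$ by an increasing function of $n$. So we may assume that the family is balanced.

Let $0\le u\le m-n$. The function $h\mapsto h\theta/2-h^2/(6m)$ increases on $[0,n]$, so \eqref{A} and \eqref{BD} give $A+B\ge u/2$. Also $C<3/\pi^2<1/3$, and
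\[
6m(B+D)=n^2+\frac{n^2}{m+1}+3nu(u+1)+2u^3.
\]
Hence \eqref{main} implies
\begin{equation}\label{simple}
m(3\lambda u-2)\le n^2+n+3nu(u+1)+2u^3.
\end{equation}
For every $u\ge0$, therefore, either $m<n+u$ or \eqref{simple} holds.

First take $u=\sqrt n/\lambda\ge1$. Then $3\lambda u-2\ge\sqrt n$, and the right side of \eqref{simple} is at most $10n^2/\lambda^3$. In both alternatives we get the first bound in \eqref{gen}.

Next take $u=\sqrt{n/3}$. Then \eqref{simple} becomes $m(\lambda\sqrt{3n}-2)\le2n^2+O(n^{3/2})$. In both alternatives we get the second bound when $n$ is large in terms of $\lambda$. For the remaining $n$ it follows from the first bound.
\end{proof}

\begin{remark}
For an integer base and large $m$, Theorem~\ref{T3} improves the constant $2^{-1/3}=0.793\dots$ of Theorem~\ref{T1} to $(3/4)^{1/3}=0.908\dots$.
\end{remark}

\section{Generalized Euler constants}

We return to the setting of \cite{SZ}. The irrationality test of \cite[Theorem~3]{SZ} uses the numbers $\ln_2(1+k/2^r)$ with $0<k<2^r$. The $2^{r-1}$ points with odd $k$ are admissible. By Theorem~\ref{T1}, these numbers span, modulo $\Q$, a space of dimension greater than $2^{2r/3-1}$. In particular, no finite set of constants generates them all linearly over $\Q$.

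Now let $q\ge2$ be an integer. Put $\sigma_k=q-1$ if $q\mid k$, and $\sigma_k=-1$ otherwise. The generalized Euler constants of \cite[Eq.~(39)]{SZ} are
\[
\gamma_{j,q}=\sum_{\nu=1}^\infty\sum_{k=j}^\infty\frac{\sigma_{k-j}}{q^\nu+k},
\]
and $\gamma_{0,q}=\gamma$. They are introduced there for $0\le j<q$, and we use the same formula for all $j\ge0$.

\begin{theorem}\label{T4}
For all integers $q\ge2$ and $M\ge2$,
\[
\dim_\Q\bigl(\Q\gamma+\Q\gamma_{1,q}+\dots+\Q\gamma_{M,q}\bigr)
>2^{-1/3}\Bigl(\frac{(q-1)(M-1)}q\Bigr)^{2/3}-(q-2).
\]
For $q=2$, the dimension exceeds $\frac12(M-1)^{2/3}$.
\end{theorem}

\begin{proof}
Put $\ell(k)=\sum_{\nu\ge1}1/(q^\nu+k)$, so that $k\ell(k)=\ln_q(1+k)$. Any $q$ consecutive terms $\sigma_k$ have sum zero, and $\sigma_0+\dots+\sigma_k=q-1-k$ for $0\le k<q$. Hence
\[
\gamma_{j,q}+\gamma_{j+1,q}+\dots+\gamma_{j+q-1,q}=\sum_{k=0}^{q-2}(q-1-k)\,\ell(j+k).
\]
The coefficient of $\ell(j+q-2)$ is $1$. By induction on $j$, the span of $\gamma_{0,q},\dots,\gamma_{M,q}$ and the $q-2$ numbers $\ell(0),\dots,\ell(q-3)$ contains $\ell(1),\dots,\ell(M-1)$. The integers $k$ with $0<k<M$ and $q\nmid k$ are admissible, and there are at least $(q-1)(M-1)/q$ of them. It remains to apply Theorem~\ref{T1}.
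\end{proof}

\section{Concluding remarks}

The exponent $2/3$ comes from a balance of three terms in \eqref{main}. Take $\lambda=1$ and $1\ll u\ll n$. The rows (b$'$) gain about $u/2$. The rows (c) cost about $u^2n/(2m)$, and the rows (a) cost about $n^2/(6m)$. The best choice $u=m/(2n)$ leaves $m/(8n)-n^2/(6m)$, which is positive when $3m^2>4n^3$. We expect that the dimension in fact grows linearly in $m$. Identity \eqref{dup} shows that it need not equal $m+1$.

Theorem~\ref{T1} gives the least possible dimension for $m=1$, $2$ and $4$, when $q$ ranges over all integer bases. For $m=3$ it allows one relation. We do not know whether $1$ and three values at admissible rational points can be linearly dependent in an integer base.

Finally, nothing above decides whether $\gamma$ is irrational. Theorem~\ref{T4} does not single out any one constant. The tests of \cite{SZ} require a lower bound for the fractional part of one particular linear form, in a number of $q$-logarithms that grows with the precision. Our argument fixes the points before letting $J$ tend to infinity, and it gives no such bound.

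\end{document}
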